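\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\MM{\mathcal{M}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\tp{^{\intercal}}
\newcommand\nv{\nabla^{\mathrm v}}
\newcommand\hn{\hat\nabla}
\newcommand\ii{\mathrm{i}}
\newcommand\xx{\mathsf{x}}
\newcommand\yy{\mathsf{y}}
\newcommand\II{\mathfrak{I}}
\newcommand\JJ{\mathfrak{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Integrable Curve Flows in Riemannian Manifolds of Variable Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sanders and Wang derived a hereditary operator, and with it the vector mKdV hierarchy, from the structure equations of a curve moving in an \(n\)-dimensional manifold of constant curvature. We replace the curvature constant in their theorem by a field of endomorphisms and determine all cases in which the operator remains hereditary. Locally the metrics that occur are the round metric of \(S^n\) divided by a polynomial of degree at most two, and they need not have any Killing field. For each of them we obtain compatible symplectic operators, a hierarchy of local commuting flows and an orthogonal Lax pair. For \(n\ge4\) these are the only manifolds on which an arclength-preserving flow with normal velocity \(u_x+b(\gamma,\gamma_x)\), where \(u\) is the curvature vector, has even one higher symmetry. We also decide when such a symmetry exists for \(n=3\), and for \(n=2\) with \(b=0\).
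\end{abstract}

\section{Introduction}
Since Hasimoto's work on vortex filaments \cite{Has72}, many soliton equations have been recognized as equations for the curvatures of a moving curve, cf.\ \cite{DS94,LP00}. The Hamiltonian structures can be read off from the geometry as well. For three-dimensional spaces of constant curvature this was done in \cite{MSW02}, and for all dimensions by Sanders and Wang \cite{SW03}. Their main theorem says that if a curve moves, preserving arclength, with normal velocity \(h\) in a manifold of constant curvature \(\varkappa\), then its curvatures \(u\) in the natural frame satisfy
\begin{equation}\label{SW}
\begin{gathered}
u_t=\Re h+\varkappa h,\\
\Re h=h_{xx}+|u|^2h+u_xD^{-1}\ip uh-\bigl(D^{-1}(h\wedge u_x)\bigr)u .
\end{gathered}
\end{equation}
The operator \(\Re\) is hereditary and is the product of a Hamiltonian and a symplectic operator. (Our \(\varkappa\) is positive on the sphere.) The choice \(h=u_x\) gives the vector mKdV equation.

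The widest Riemannian extension known to us is Anco's \cite{Anc08}, which covers symmetric spaces. There are related constructions for adjoint orbits \cite{TT01}, for connections with constant curvature coefficients \cite{AV09} and for Legendrian curves in Sasakian space forms \cite{Kob26}. In these works the ambient curvature enters through constants, so that the equation for the invariants of the curve closes up. Here we ask what happens when it does not.

On an arbitrary manifold we replace the term \(\varkappa h\) in (\ref{SW}) by the normal part of \(L\gamma_t\), where \(L\) is any field of endomorphisms. This defines an operator \(\Re\). Theorem \ref{ThHer} determines, in every dimension \(n\geq2\), exactly when it is hereditary. The metrics that occur are locally
\[
g=\frac{g_{S^n}}{q},\qquad q\ \mbox{a polynomial of degree at most two on }\R^{n+1},
\]
and we call them \emph{cyclidic}. For \(n\ge3\) they are the conformally flat metrics whose Ricci tensor is conformal Killing, and they include metrics on \(S^n\) without local Killing fields. The factorization of \(\Re\), the commuting hierarchy and the Lax pair all extend to them (Theorems \ref{ThHer} and \ref{ThHier}).

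A flow might be integrable for some reason unrelated to this particular operator. We therefore also ask when an arclength-preserving flow with normal velocity \(u_x+b(\gamma,\gamma_x)\) has a symmetry of order at least four. For \(n\ge4\) the answer is that the metric is cyclidic and the flow is ours, up to a Killing field (Theorem \ref{ThSym}). For the uncorrected velocity \(u_x\) of \cite{SW03} the answer is constant curvature if \(n\ge3\). If \(n=2\) there are in addition the surfaces \(dz^2/\Pi(z)+\Pi(z)d\phi^2\) with \(\Pi\) cubic or quartic, and no others (Theorem \ref{ThSurf}). Theorem \ref{ThSym} is an equivalence for \(n=3\) too, but on the three-manifolds which are not conformally flat we construct only one higher symmetry, not a hierarchy. On surfaces we do not classify the flows with \(b\neq0\).

The construction rests on a connection on \(TM\oplus\R\) which depends on a spectral parameter and preserves a quadratic form. Its ingredients are known. It has the shape of the projective tractor connection, and the form comes from prolonging Sinyukov's equation, as in \cite{EM08}. For curvature conditions of this type see \cite[Chapter 16]{Bes87}; we claim no novelty for the metrics themselves. Orthogonal algebras deformed by a parameter-dependent form were used for Landau--Lifshitz systems in \cite{GS00,Skr04}. The necessity proofs follow the symmetry approach \cite{MSS91}.

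Two of our third order flows are related to equations known in another guise. In ambient coordinates the cyclidic flow is a singular reduction of an equation on the list of Meshkov and Balakhnev \cite{MB05}, for which they found a B\"acklund transformation (Remark \ref{RemMB}). On the exceptional surfaces the coordinate \(z\) obeys the Calogero--Degasperis equation \cite{CD81} (Remark \ref{RemCD}).

Section \ref{SecFrame} sets up the structure equations and section \ref{SecCyc} describes the cyclidic manifolds. The operator is treated in section \ref{SecHer}, the hierarchy in section \ref{SecLax} and the classification by symmetries in section \ref{SecSym}. The hereditary and symplectic properties are verified in Appendix \ref{AppOp}, and a computation special to dimension three is done in Appendix \ref{App3}.

\section{Structure equations in the natural frame}\label{SecFrame}
Throughout, \(M\) is a smooth connected Riemannian manifold of dimension \(n\ge2\), and vectors are identified with covectors. We put \(X\wedge Y=XY\tp-YX\tp\) and \(R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\). Let \(\CC\) be the space of unit speed curves \(\gamma:[-1,1]\to M\) with a natural frame \cite{Bis75}, that is, an orthonormal frame with first vector \(T=\gamma_x\) in which
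\[
\nabla_x=D+u\wedge T,\qquad u\perp T .
\]
Here \(D\), or a subscript \(x\), differentiates frame components. The sign \(\perp\) denotes the normal part of a vector and the normal block of an endomorphism. The Jacobi operator is \(Jh=R(h,T)T\). If \(n=3\) we write \(\ii h=T\times h\), using a local orientation.

A tangent vector to \(\CC\), or \emph{variation}, consists of a velocity \(V\) and a skew matrix \(\Phi\) with \(\nabla_V=\delta_V+\Phi\), where \(\delta_V\) varies frame components. We denote it simply by \(V\), and write \(u_t=\delta_Vu\). The structure equations are
\begin{equation}\label{str}
\nabla_xV=\Phi T,\qquad \nabla_x\Phi+R(V,T)=u_t\wedge T .
\end{equation}
Every solution of (\ref{str}) is a variation, since \(u\) and the initial frame are free. Write \(V=h+aT\) with \(h\) normal, and \(\Phi^\perp=\Lambda-h\wedge u\). Then (\ref{str}) becomes \(\Phi T=h_x+au\) together with
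\begin{gather}
a_x=\ip uh,\qquad \Lambda_x=h\wedge u_x-R(h,T)^\perp,\label{aL}\\
u_t=h_{xx}+|u|^2h+Jh+au_x-\Lambda u .\label{ut}
\end{gather}
The translation \(V_0\) along the curve has \(h=0\), \(a=1\), \(\Lambda=0\).

Let \(L\) be a field of endomorphisms of \(TM\). We put
\[
\ell=\ip{LT}T,\qquad p=(LT)^\perp,\qquad v=u_x-p,
\]
and define
\begin{equation}\label{defR}
\Re V=u_t-(LV)^\perp=h_{xx}+Uh+av-\Lambda u,\qquad U=|u|^2+J-L^\perp .
\end{equation}
By (\ref{aL}) this is an operator in \(h\) involving \(D^{-1}\), and we also write \(\Re h\). It is \emph{hereditary} if it satisfies the Nijenhuis identity with arbitrary constants of integration (cf.\ the Nijenhuis relations of \cite{Dor93}). Precisely: whenever \(V_1,V_2,W_1,W_2\) are vector fields on \(\CC\) with \(W_i^\perp=\Re V_i\), there is a vector field \(Z\) such that
\begin{equation}\label{Nij}
Z^\perp=\bigl([W_1,V_2]+[V_1,W_2]\bigr)^\perp-\Re[V_1,V_2],\qquad \Re Z=[W_1,W_2]^\perp .
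\end{equation}
In \cite{SW03} the identity is stated in the variable \(u\). This amounts to the same, because there the differential \(\Re+\varkappa\) of the map \(\gamma\mapsto u\) commutes with \(\Re\).

A function or normal tensor is \emph{local} if it depends smoothly on a finite jet of the curve. Its \emph{order} counts derivatives of \(\gamma\), so \(u_x\) has order three. For tensors depending only on \((\gamma,T)\), let \(D_0\) be the derivative along geodesics and \(\nv\) the covariant derivative on the unit spheres of \(TM\).

\begin{lemma}\label{LemLoc}
Let \(r\) be a local normal tensor.
\begin{enumerate}
\item[(a)] If \(Dr\) depends only on \((\gamma,T,u)\), then \(r\) depends only on \((\gamma,T)\), and \(Dr=D_0r+\nv_ur\).
\item[(b)] If \(r\) is an endomorphism and \(Dr=0\), then \(r\) is a real constant or, if \(n=3\), locally a complex constant \(c_1+c_2\ii\).
\end{enumerate}
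\end{lemma}
\begin{proof}
If \(D^ku\), \(k\ge0\), is the highest derivative in \(r\), then \(Dr\) contains \(D^{k+1}u\). This gives (a). In (b) it follows that \(\nv r=0\), so \(r\) commutes with the holonomy group \(SO(n-1)\) of each sphere. Hence \(r\) is a real or complex function on \(M\), and \(D_0r=0\) makes it constant.
\end{proof}

\begin{lemma}\label{LemLin}
Let \(F\) be a vector field on \(\CC\) whose normal part \(f\) is local. For every vector field \(V\),
\[
[F,V]^\perp=(\delta_F-\MM_F)h,\qquad \MM_F=f'+a_FD-\Phi_F^\perp ,
\]
where \(f'\) is a differential operator with local coefficients, of the same order as \(f\). If \(f=u_x+b(\gamma,T)\), then \(\MM_F=D^3+AD+B\) with
\begin{align*}
A&=|u|^2+a_F+J+\nv b,\\
Bh&=\ip{u_x}hu+2\ip uhu_x+J_xh+R(h,T)^\perp u+\nabla_hb-\Phi_F^\perp h .
\end{align*}
Here \(\nabla_hb\) is the derivative with \(T\) kept parallel.
\end{lemma}
\begin{proof}
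The expression \((\nabla_Vf)^\perp=\delta_Vf+\Phi^\perp f\) is linear in \(a\) and in the jet of \(h\). Taking \(V=V_0\) shows that it has the form \(f'h+af_x\). The first formula now follows from \([F,V]=\nabla_FV-\nabla_VF\). For the second, (\ref{aL}) and (\ref{ut}) give
\[
(\nabla_Vu_x)^\perp=D^2(h_x+au)+D(Jh)+\bigl(h_x\wedge u+R(h,T)^\perp\bigr)u ,
\]
and \(b'h=\nabla_hb+\nv_{h_x}b\).
\end{proof}

\section{Cyclidic manifolds}\label{SecCyc}
We call \((M,L)\) \emph{cyclidic} if \(L\) is symmetric and there is a function \(\sigma\) such that, with \(\theta=\operatorname{grad}\sigma\) and \(P=L+2\sigma\),
\begin{align}
\nabla_XL&=X\theta\tp+\theta X\tp,\label{C1}\\
R(X,Y)&=LX\wedge Y+X\wedge PY=L(X\wedge Y)+(X\wedge Y)P.\label{C2}
\end{align}
Constant curvature is the case \(L=\varkappa\), \(\sigma=-\varkappa/2\).

Put \(S=L+\sigma\) and \(C(X,Y)=(\nabla_XS)Y-(\nabla_YS)X\). By polarization, (\ref{C1}) is equivalent to \(C=0\) together with
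\begin{equation}\label{CK}
\ip{(\nabla_XS)X}X=3\ip\theta X|X|^2 .
\end{equation}
For \(n\ge3\), (\ref{C2}) says that the Weyl tensor vanishes and that \(S\) is the Schouten tensor. A symmetric tensor which satisfies (\ref{CK}) for some vector field \(\theta\) is called \emph{conformal Killing}. For the Schouten tensor, the identity \(\dv S=d\tr S\) then forces \(\theta=d\tr S/(n+2)\). So for \(n\ge3\) a metric is cyclidic for some \(L\) if and only if it is conformally flat with conformal Killing Ricci tensor, and \(L\) is unique up to an additive constant.

We need two consequences of (\ref{C1}) and (\ref{C2}). Let \(N=\nabla\theta\). The Ricci identity for \(L\) reads \([N,X\wedge Y]=[R(X,Y),L]=[X\wedge Y,LP]\). Hence the symmetric matrix \(N+LP\) is a scalar \(\nu\). The Ricci identity for \(\theta\) then reduces to \((X\wedge Y)(d\nu+2P\theta)=0\). Thus
\begin{equation}\label{prol}
\nabla\theta=\nu-LP,\qquad d\nu=-2P\theta .
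\end{equation}

\begin{proposition}\label{PropModel}
Let \(Q\) be a symmetric endomorphism of Minkowski space \(\R^{n+1,1}\). The submanifold \(\ip\xx\xx=0\), \(\ip{Q\xx}\xx=1\), with \(L\) the tangential part of \(Q\), is cyclidic. Every cyclidic pair is locally of this form.
\end{proposition}
\begin{proof}
The submanifold is transversal to the rays of the cone, hence spacelike. Let \(\yy\) be the null normal with \(\ip\xx\yy=1\). For a symmetric \(S\) the ambient derivative is
\begin{equation}\label{GW}
\partial_X\xx=X,\qquad\partial_X\yy=SX,\qquad\partial_XY=\nabla_XY-\ip{SX}Y\xx-\ip XY\yy .
\end{equation}
Its flatness means that \(R(X,Y)=SX\wedge Y+X\wedge SY\) and \(C=0\). The vector \(Q\xx\) is normal, so \(Q\xx=\yy-\sigma\xx\) for some function \(\sigma\). Differentiation gives \(QX=(S-\sigma)X-\ip\theta X\xx\). Therefore \(L=S-\sigma\) and (\ref{C2}) holds. Differentiating \(\ip{LY}Y=\ip{QY}Y\) gives (\ref{C1}).

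Conversely, for a cyclidic pair (\ref{GW}) defines a flat metric connection on \(TM\oplus\R\xx\oplus\R\yy\). Define \(Q\xx\) and \(QX\) by the formulas above, and \(Q\yy=-\theta-\sigma\yy+(\nu+\sigma^2)\xx\). Then \(Q\) is symmetric, and it is parallel by (\ref{C1}) and (\ref{prol}). In a parallel trivialization the section \(\xx\) is the required immersion.
\end{proof}

Projecting along the rays onto \(S^n\) we obtain the metrics \(g_{S^n}/q\), with \(q\) the restriction of \(\ip{Q\xx}\xx\). Take \(q=\sum q_iy_i^2\) with distinct positive \(q_i\). At a generic point the equation \(\ip{(Q-\mu)^{-1}\xx}\xx=0\) has \(n\) distinct roots \(\mu\), the classical cyclidic coordinates of the point. They are the eigenvalues of \(L\), with eigenvectors \((Q-\mu)^{-1}\xx\). For \(n\ge3\) local isometries preserve \(L\), so these metrics on \(S^n\) have no local Killing fields.

We now introduce the connection \(\hn_X=\nabla_X+\Gamma(X)\) on \(TM\oplus\R\), a symmetric contravariant tensor \(G\), and a two-form \(\varpi\) with values in the skew bilinear forms on this bundle:
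\begin{gather*}
\Gamma(X)=\begin{pmatrix}0&X\\-(PX)\tp&0\end{pmatrix},\qquad
G=\begin{pmatrix}L&-\theta\\-\theta\tp&\nu\end{pmatrix},\\
\varpi(X,Y)=\begin{pmatrix}X\wedge Y&0\\0&0\end{pmatrix}.
\end{gather*}
We write skew forms as \(\xi=(\Phi,V)=\left(\begin{smallmatrix}\Phi&V\\-V\tp&0\end{smallmatrix}\right)\). They carry a Lie bracket and an invariant symmetric pairing,
\[
[\xi,\eta]_G=\xi G\eta-\eta G\xi,\qquad(\xi,\eta)_G=-\tfrac12\tr(G\xi G\eta).
\]

\begin{proposition}\label{PropConn}
Let \((M,L)\) be cyclidic.
\begin{enumerate}
\item[(a)] \(\hn G=0\), and \(\varpi\) is covariantly closed.
\item[(b)] The curvature of \(\hn\) is \(G\varpi\). On skew forms it acts by \([\varpi,\cdot\,]_G\).
\item[(c)] A skew form \(\xi=(\Phi,V)\) along a curve satisfies \(\hn_x\xi=\varpi(W,T)\) if and only if it is a variation and \(\Re V=W^\perp\).
\end{enumerate}
\end{proposition}
\begin{proof}
The blocks of \(\nabla G+\Gamma G+G\Gamma\tp=0\) are (\ref{C1}) and (\ref{prol}). On skew forms
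\begin{equation}\label{hxi}
\hn_X\xi=\nabla_X\xi-\Gamma(X)\tp\xi-\xi\Gamma(X)=(\nabla_X\Phi+V\wedge PX,\ \nabla_XV-\Phi X).
\end{equation}
So \(\varpi\) is closed, because the cyclic sum of \((X\wedge Y)Z\) vanishes. By (\ref{C2}) the upper left block of the curvature is \(R(X,Y)-(X\wedge Y)P=L(X\wedge Y)\). By (\ref{C1}) the lower left block is \(((\nabla_YP)X-(\nabla_XP)Y)\tp=-\theta\tp(X\wedge Y)\). The last column is zero. This proves (b). For (c), compare (\ref{hxi}) with (\ref{str}), using \(R(V,T)=LV\wedge T+V\wedge PT\).
\end{proof}

A spectral parameter arises because \((L+\lambda,\sigma-\lambda)\) is again cyclidic. This shift replaces \(P\), \(\nu\) and \(\Re\) by \(P-\lambda\), \(\nu+2\lambda\sigma-\lambda^2\) and \(\Re-\lambda\). We denote the shifted objects by \(L_\lambda\), \(\hn^\lambda\), \(G_\lambda\). For a variation \(\xi\) and a normal vector \(k\), multiplying out gives
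\begin{equation}\label{Ilam}
\begin{gathered}
(\xi,\varpi(k,T))_{G_\lambda}=\ip{\II(\lambda)h}k,\\
\II(\lambda)h=(L_\lambda\Phi L_\lambda+\theta\wedge L_\lambda V)T=(\lambda^2\II+\lambda\II_1+\II_0)h .
\end{gathered}
\end{equation}
The leading coefficient \(\II=D+uD^{-1}u\tp\) is the symplectic operator of \cite{SW03}.

\section{Hereditary operator in variable curvature}\label{SecHer}
\begin{theorem}\label{ThHer}
Let \(M\) be a Riemannian manifold of dimension \(n\ge2\) and \(L\) a field of endomorphisms of \(TM\). Write the evolution of the curvatures under an arclength-preserving motion with normal velocity \(h\) as
\[
u_t=\Re h+(L\gamma_t)^\perp .
\]
Then \(\Re\) is hereditary if and only if \((M,L)\) is cyclidic. In that case
\begin{equation}\label{Rop}
\Re h=h_{xx}+(|u|^2+\ell+2\sigma)h+vD^{-1}\ip uh-\bigl(D^{-1}(h\wedge v)\bigr)u ,
\end{equation}
where \(v=u_x-(LT)^\perp\). Moreover, with \(\JJ=\II\Re^2+\II_1\Re+\II_0\), all the operators \(\JJ\Re^k\), \(k\ge0\), are symplectic. In particular \(\Re\) is the product of the Hamiltonian operator \(\JJ^{-1}\) and the symplectic operator \(\JJ\Re\).
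\end{theorem}
\begin{proof}
If (\ref{C2}) holds, then \(J=L^\perp+\ell+2\sigma\) and \(R(h,T)^\perp=h\wedge p\), which gives (\ref{Rop}). The other assertions about cyclidic pairs are Propositions \ref{PropHer} and \ref{PropSymp} in Appendix \ref{AppOp}.

Suppose now that \(\Re\) is hereditary. Let \(F\) be a vector field with normal part \(v=\Re V_0\), and take the translation and \(F\) as the first pair in (\ref{Nij}). Since \(\Re\) is translation invariant, (\ref{Nij}) becomes \(Z^\perp=[F,V_2]^\perp\) and \(\Re Z=[F,W_2]^\perp\). Take \(D^{-1}=\int_{-1}^x\). By Lemma \ref{LemLin}, at each curve the commutator \([\delta_F-\MM_F,\Re]\) produces only the terms due to constants of integration, so it has finite rank. On functions supported in the interior it is a differential operator plus terms \(\phi D^{-1}\psi\). The latter are compact, so the differential operator is zero.

Write the nonlocal part of \(\Re\) as \(\sum\phi_jD^{-1}\psi_j\) and let \(\rho=\sum\phi_j\psi_j\). The coefficients of \(D^2\) and \(D\) give
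\begin{equation}\label{two}
3U_x=2A_x,\qquad 3U_{xx}-A_{xx}+[A,U]+3\rho_x-2B_x=0 .
\end{equation}
Here \(b=-p\) and \(\nv b=\ell-L^\perp\), so \(A=U+a_F+\ell\). The first equation is therefore \(U_x=2\ip uv+2\ell_x\), that is,
\begin{equation}\label{first}
D(J-L^\perp-2\ell)=-2\ip u{LT}.
\end{equation}
The trace-free part of \(J-L^\perp\) is annihilated by \(D\) and is even in \(T\). By Lemma \ref{LemLoc} it vanishes, so \(J-L^\perp=\ell+2\sigma\) for some function \(\sigma(\gamma,T)\). The part of (\ref{first}) linear in \(u\) says that \(2\nv_u\sigma=\ip{Lu}T-\ip u{LT}\). Along a great circle, with \(u\) its velocity, the right side is constant. Since \(\sigma\) is periodic, this constant is zero. Hence \(L\) is symmetric and \(\sigma\) is a function on \(M\). A curvature tensor is determined by its Jacobi operators, so (\ref{C2}) holds. What remains of (\ref{first}) is \(\ell_x=2\sigma_x+2\ip pu\), which is (\ref{CK}) for \(S=L+\sigma\).

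It remains to show that \(C=0\). We now have \(\rho=2vu\tp-\ip uv\) and \(\Phi_F^\perp=\Lambda_F-v\wedge u\), with \(D\Lambda_F=v\wedge v=0\). Also
\[
J_x=(\nabla_TL)^\perp-up\tp-pu\tp+\ell_x+2\sigma_x .
\]
Substitution in Lemma \ref{LemLin} gives
\[
B=3vu\tp+\tfrac32\ell_x+C(T,\cdot)^\perp-\Lambda_F .
\]
As \(U\) is scalar and \(\frac32U_x=3\ip uv+3\ell_x\), the second equation in (\ref{two}) reduces to \(DC(T,\cdot)^\perp=0\). By Lemma \ref{LemLoc}, \(C(T,\cdot)^\perp=c_1+c_2\ii\), where \(c_2\) occurs only if \(n=3\). The left side is odd in \(T\), so \(c_1=0\). The cyclic sum of \(\ip{C(X,Y)}Z\) vanishes, so \(c_2=0\). Thus every vector is an eigenvector of \(C(\cdot,Y)\), and \(C(X,Y)=\alpha(Y)X\) for a one-form \(\alpha\). Skew symmetry forces \(\alpha=0\).
\end{proof}

For \(L=\varkappa\), formula (\ref{Rop}) is the operator in (\ref{SW}). Conversely, if \(L\) is a multiple of the identity then (\ref{C1}) makes \(L\) and \(\sigma\) constant. So the case treated in \cite{SW03} is exactly that of a scalar \(L\).

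\section{The hierarchy and its Lax pair}\label{SecLax}
We call a vector field on \(\CC\) local if \(h\), \(a\) and \(\Lambda\) are local.

\begin{theorem}\label{ThHier}
On a cyclidic manifold there are pairwise commuting local vector fields \(V_0,V_1,\dots\) with normal parts \(h_{k+1}=\Re V_k=D^{2k+1}u+\cdots\). The flow of \(V_1\) is
\begin{equation}\label{flow}
\gamma_t=u_x-(LT)^\perp+\tfrac12(|u|^2-\ell+2\sigma)T .
\end{equation}
Let \(\xi_j=(\Phi_j,V_j)\) and \(\eta_k=\sum_{j=0}^k\lambda^{k-j}\xi_j\). An arclength-preserving motion has normal velocity \(h_{k+1}\) if and only if, for all \(\lambda\),
\begin{equation}\label{Lax}
[\hn^\lambda_t+G_\lambda\eta_k,\ \hn^\lambda_x]=0 .
\end{equation}
Both operators preserve \(G_\lambda\), and \(\det G_\lambda\) is a polynomial of degree \(n+2\) with constant coefficients.
\end{theorem}
\begin{proof}
\emph{Locality.} Suppose \(V_0,\dots,V_k\) are constructed, and put \(h_{k+1}=\Re V_k\). By Proposition \ref{PropConn}(c), \(\hn_x^\lambda\xi_j=\varpi(h_{j+1}-\lambda h_j,T)\). Since \(h_0=0\), it follows that
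\begin{equation}\label{eta}
\hn_x^\lambda\eta_k=\varpi(h_{k+1},T).
\end{equation}
Let \(a_{k+1}\) be the coefficient of \(\lambda^{k+2}\) in \(\frac12(\eta_k,\eta_k)_{G_\lambda}\). It is local. By (\ref{eta}), (\ref{Ilam}) and \(\Phi_0T=u\), it satisfies \(Da_{k+1}=\ip u{h_{k+1}}\).

Next form the series in \(\lambda^{-1}\)
\[
h=\sum_{j=1}^{k+1}h_j\lambda^{-j},\qquad a=1+\sum_{j=1}^{k+1}a_j\lambda^{-j},\qquad\Lambda=a^{-1}h_x\wedge h .
\]
We include in the induction hypothesis that \(\Lambda_0,\dots,\Lambda_k\) are the first coefficients of \(\Lambda\), and let \(\Lambda_{k+1}\) be the next one. Then
\[
h_{xx}+Uh+av-\Lambda u-\lambda h=O(\lambda^{-k-1}).
\]
Wedge this with \(h=O(\lambda^{-1})\). We have \(h_{xx}\wedge h=(a\Lambda)_x\) and \(\Lambda u\wedge h=\ip uh\Lambda=a_x\Lambda\), so the result is \(\Lambda_x=h\wedge v+O(\lambda^{-k-2})\). Hence \(D\Lambda_{k+1}=h_{k+1}\wedge v\), and \((h_{k+1},a_{k+1},\Lambda_{k+1})\) is a local vector field \(V_{k+1}\). For \(k=0\) we get (\ref{flow}), with \(\Lambda_1=0\).

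\emph{Commutativity.} The reversal \(x\mapsto-x\), \(T\mapsto-T\) acts on \(\CC\) and commutes with \(\Re\). By Lemma \ref{LemLoc}, a local field with \(h=0\) is a combination of \(V_0\) and, if \(n=3\), the rotation \(\Lambda=\ii\). Such a field is odd under reversal. In particular, an even local field with \(h=0\) vanishes. Applying this to the even part of \(V_k\), we see by induction that all \(V_k\) are odd. So their brackets are even.

Local fields commute with \(V_0\). Assume that \([V_i,V_j]\), \([V_{i+1},V_j]\) and \([V_i,V_{j+1}]\) vanish. Then (\ref{Nij}) gives \([V_{i+1},V_{j+1}]^\perp=\Re Z\) with \(Z^\perp=0\). The field \(Z\), given by (\ref{chi}) below, is local and therefore odd. So \([V_{i+1},V_{j+1}]^\perp\) is both odd and even, and it vanishes. Hence \([V_{i+1},V_{j+1}]=0\), and the claim follows by induction on \(i+j\).

\emph{Lax pair.} By Proposition \ref{PropConn} and (\ref{eta}), the left side of (\ref{Lax}) equals \(G_\lambda\varpi(\gamma_t-h_{k+1},T)\). The endomorphism \(G_\lambda\eta_k\) preserves \(G_\lambda\) because \(\eta_k\) is skew. Finally \(\det G_\lambda=-\lambda^{n+2}+\cdots\) is constant on \(M\), because \(\hn^\lambda G_\lambda=0\) and \(\tr\Gamma=0\).
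\end{proof}

\begin{Remark}\label{RemMB}
By (\ref{ut}) and (\ref{prol}), the flow (\ref{flow}) induces
\[
u_t=u_{xxx}+\tfrac32(|u|^2+\ell+2\sigma)u_x+\tfrac32\ell_xu ,
\]
which is the vector mKdV equation when \(L=\varkappa\). By (\ref{GW}) its ambient form is
\[
\xx_t=\xx_{xxx}+\tfrac32\bigl(\ip{\xx_{xx}}{\xx_{xx}}-\ip{Q\xx_x}{\xx_x}\bigr)\xx_x+3\ip{Q\xx_x}{\xx_{xx}}\xx .
\]
If \(Q\) annihilates the time axis, one can eliminate the time coordinate of \(\xx\). The result is equation (\(18'\)) of \cite{MB05} on the locus where that equation is singular, with the singular term omitted.
\end{Remark}

\section{Higher symmetries of geometric mKdV flows}\label{SecSym}
In this section \(M\) is simply connected and oriented. A \emph{flow} is a vector field on \(\CC\) for which \(h\) and \(a\) are local; its order is that of \(h\). A \emph{symmetry} of a flow \(F\) is a flow \(\tilde F\) with \([F,\tilde F]^\perp=0\). We write \(\equiv\) for equality modulo derivatives of local expressions.

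Let \(F\) have normal part \(u_x+b(\gamma,T)\), and let \(\tilde F\) be a symmetry of order \(m\ge4\). By Lemma \ref{LemLin}, \(\MM_{\tilde F}=\sum_{j\le m}r_jD^j\) with \(r_j\) local for \(j\ge1\). The Jacobi identity gives
\begin{equation}\label{Jac}
\delta_F\MM_{\tilde F}-[\MM_F,\MM_{\tilde F}]=\delta_{\tilde F}\MM_F+\MM_{[F,\tilde F]},
\end{equation}
and the right side has order at most one. The coefficient of \(D^{m+2}\) gives \(Dr_m=0\), and that of \(D^{m+1}\) gives
\begin{equation}\label{r1}
3Dr_{m-1}=[r_m,A].
\end{equation}
If \(r_m\) is real we normalize it to \(1\). Then \(r_{m-1}\) is constant, and the coefficient of \(D^m\) gives
\begin{equation}\label{r2}
3Dr_{m-2}=mA_x+[r_{m-1},A].
\end{equation}

To construct symmetries in low dimensions we use a standard device. Let \(E\) be the variational derivative of a local functional with respect to normal displacement. The normal velocities \(DE\) for \(n=2\), and \(\ii E\) for \(n=3\) \cite{MW83}, are Hamiltonian. Indeed, in coordinates where the volume form is constant and the curves are graphs, these rules become the Gardner and the canonical Poisson structures. So two such velocities commute if one conserves the Hamiltonian of the other \cite[Chapter 7]{Olv93}.

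\begin{theorem}\label{ThSym}
Let \(n\ge3\), let \(S\) be the Schouten tensor, and let \(F\) be a flow with normal velocity \(u_x+b(\gamma,T)\). The following are equivalent.
\begin{enumerate}
\item[(i)] \(F\) has a symmetry of order at least four.
\item[(ii)] The Weyl tensor vanishes, the Ricci tensor is conformal Killing, and \(b=(Y-ST)^\perp\) for a Killing field \(Y\).
\end{enumerate}
If these hold and \(n\ge4\), then \(M\) is cyclidic and every \(V_k\) is a symmetry of \(F\).
\end{theorem}
\begin{proof}
Assume (i). Write \(a_F=\frac12|u|^2+\beta\), so that \(D\beta=\ip ub\). By Lemma \ref{LemLoc}, \(\beta\) depends only on \((\gamma,T)\), \(b=\nv\beta\) and \(D_0\beta=0\). Thus
\[
A=\tfrac32|u|^2+\beta+H,\qquad H=J+\nv\nv\beta ,
\]
and \(H\) is symmetric. We claim that \(H\) is scalar.

Suppose first that \(n=3\) and that either \(r_m\) is not real, or \(r_m=1\) and \(r_{m-1}\) is not real. By (\ref{r1}) or (\ref{r2}), \([H,\ii]=Dr\) for a local \(r\). Lemma \ref{LemLoc}(a) gives \(\nv r=0\), so \(r\) and \(Dr\) commute with \(\ii\). But \([H,\ii]\) anticommutes with \(\ii\). Hence it vanishes and \(H\) is scalar.

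In all other cases \(r_m=1\), \(r_{m-1}\) is a real constant, and \(r_{m-2}=\frac m3A+c\) with \(c\) a constant, possibly complex if \(n=3\). The coefficient of \(D^{m-1}\) in (\ref{Jac}) is
\[
mB_x=D\Bigl(3r_{m-3}+3Dr_{m-2}-(m-1)r_{m-1}A-\tbinom m2A_x\Bigr)+[A,c].
\]
Here \(r_{m-3}\) and \(B+\Phi_F^\perp\) are local, and \([A,c]\) is symmetric. Taking skew parts we find \(D\Phi_F^\perp\equiv0\). By (\ref{aL}) this means that
\[
(u_{xx}+b_x)\wedge u+R(u_x+b,T)^\perp\equiv0 .
\]
Now \(u_{xx}\wedge u\equiv0\), and differentiating \(R(u,T)^\perp\) shows that \(R(u_x,T)^\perp\equiv Ju\wedge u-(\nabla_TR)(u,T)^\perp\). Therefore
\[
Hu\wedge u+D_0b\wedge u-(\nabla_TR)(u,T)^\perp+R(b,T)^\perp\equiv0 .
\]
By Lemma \ref{LemLoc}(a) the left side must be affine in \(u\). So \(Hu\wedge u=0\) for all \(u\), which proves the claim.

Let \(s=\ip{ST}T\). Then \(J=\mathsf W+S^\perp+s\), where \(\mathsf W\) is the Jacobi operator of the Weyl tensor, and \(\nv\nv s=2(S^\perp-s)\). Hence \(\mathsf W+\nv\nv\psi\) is scalar for \(\psi=\beta+\frac12s\). On each unit sphere \(\mathsf W\) is trace-free and divergence-free, because all traces of the Weyl tensor vanish. So it is \(L^2\)-orthogonal to scalars and to Hessians, and therefore zero. A function on \(S^{n-1}\), \(n\ge3\), with scalar Hessian is affine. Thus \(\psi=\ip YT+\phi\) for a vector field \(Y\) and a function \(\phi\) on \(M\), and \(b=(Y-ST)^\perp\). The part of \(D_0\beta=0\) even in \(T\) says that \(Y\) is Killing. The odd part says that \(S\) is conformal Killing. This proves (ii).

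Assume (ii). If \(n\ge4\) the metric is conformally flat, hence cyclidic. Then \(F\) has the same normal part as \(V_1+Y\). The \(V_k\) commute with \(V_1\), and also with \(Y\), since they are invariant under local isometries. For \(n=3\) a symmetry of order four is given in Appendix \ref{App3}.
\end{proof}

\begin{corollary}
For \(n\ge3\) the flow \(\gamma_t=u_x+\frac12|u|^2T\) has a symmetry of order at least four if and only if the curvature is constant.
\end{corollary}
\begin{proof}
If \(b=0\) in (ii), the part odd in \(T\) gives \((ST)^\perp=0\). So the metric is Einstein with zero Weyl tensor. The converse is clear.
\end{proof}

On surfaces the corollary fails. Let \(\mathbf n\) be the unit normal, \(u=\kappa\mathbf n\), and let \(K\) be the Gauss curvature.

\begin{theorem}\label{ThSurf}
For \(n=2\) and the flow \(\gamma_t=\kappa_x\mathbf n+\frac12\kappa^2T\) the following are equivalent.
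\begin{enumerate}
\item[(i)] There is a symmetry of order at least four.
\item[(ii)] The Hessian of \(K\) is conformal Killing.
\item[(iii)] \(K\) is a polynomial of degree at most two in a function \(z\) whose Hessian is pointwise a multiple of the metric.
\item[(iv)] There are symmetries of all odd orders from five on.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)\(\Rightarrow\)(ii). All coefficients in (\ref{Jac}) are now local scalars, and \(A=\frac32\kappa^2+K\). Let \(\mathcal S\) be the formal \(m\)-th root of \(\MM_{\tilde F}\). By (\ref{Jac}), \(\delta_F\mathcal S-[\MM_F,\mathcal S]\) has order at most \(2-m\le-2\). By (\ref{r2}) the residue of \(\mathcal S\), its coefficient of \(D^{-1}\), is \(A/3\) plus a constant. The residue of a commutator is a total derivative, so \(A_t\equiv0\). From \(\kappa_t=\kappa_{xxx}+A\kappa_x\) we find
\[
A_t=D\bigl(3\kappa\kappa_{xx}-\tfrac32\kappa_x^2+\tfrac98\kappa^4+\tfrac32K\kappa^2+\kappa\,dK(\mathbf n)-\tfrac12D_0^2K\bigr)+\tfrac12D_0^3K .
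\]
By Lemma \ref{LemLoc}(a), \(D_0^3K=d\phi(T)\) for a function \(\phi\) on \(M\). This gives (ii).

(ii)\(\Rightarrow\)(iii). Write \(D_0=\partial_++\partial_-\), where \(\partial_\pm\) changes the Fourier degree on the unit circles by \(\pm1\). These operators are complex conjugate, \([\partial_-,\partial_+]=\frac j2K\) in degree \(j\), and \(4\partial_-\partial_+=\Delta\) in degree zero \cite{GK80}. So for functions on \(M\),
\[
\partial_-\partial_+^2f=\tfrac14\partial_+\Delta f+\tfrac12K\partial_+f .
\]
In particular \(\partial_-\partial_+^2K=\partial_+\mu\), where \(\mu=\frac14(\Delta K+K^2)\). Condition (ii) is \(\partial_+^3K=0\), and applying \(\partial_-\) to it gives
\begin{equation}\label{mu}
\partial_+^2\mu+K\partial_+^2K=0 .
\end{equation}
Applying \(\partial_-^2\) to the left side gives \(\frac52\partial_-K\,\partial_+\mu\) plus real terms. Hence \(dK\wedge d\mu=0\).

If \(K\) is constant, take \(z\) constant. Otherwise, on some open set we have \(dK\ne0\) and \(\mu=\mu(K)\), and (\ref{mu}) reads \(\mu''(\partial_+K)^2+(\mu'+K)\partial_+^2K=0\). The function \(\mu'+K\) cannot vanish identically, since then \(\mu''=-1\). On a smaller open set we can therefore choose \(z=z(K)\) with \(z''/z'=\mu''/(\mu'+K)\). Then \(\partial_+^2z=0\), which is the condition on the Hessian. Also \(0=\partial_+^3K=K'''(z)(\partial_+z)^3\). So (iii) holds on this set.

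In isothermal coordinates \(\operatorname{Re}\partial_-^3\partial_+^3K=0\) is an analytic elliptic equation for the conformal factor, so the metric is analytic \cite{Mor58}. The rotated gradient of \(z\) is a local Killing field, and on a simply connected analytic manifold such a field extends globally \cite{Nom60}. Hence \(z\) extends, and (iii) holds everywhere by analyticity.

(iii)\(\Rightarrow\)(iv). If the Hessian of \(z\) is \(\phi g\), the Ricci identity gives \(d\phi=-K\,dz\). Along a curve \(z_{xx}=\phi+\kappa\,dz(\mathbf n)\) and \(D\,dz(\mathbf n)=-\kappa z_x\). Therefore
\[
z_t=\kappa_x\,dz(\mathbf n)+\tfrac12\kappa^2z_x=z_{xxx}+Az_x .
\]
Write \(\frac23K=z_1^2+z_2^2\), with \(z_1,z_2\) complex affine functions of \(z\). Then \(\mathbf w=(\kappa,z_1,z_2)\) solves the vector mKdV equation \(\mathbf w_t=\mathbf w_{xxx}+\frac32(\mathbf w\cdot\mathbf w)\mathbf w_x\). For each \(k\ge0\) that equation has a conserved density equal to \(D^k\mathbf w\cdot D^k\mathbf w\) plus a real polynomial in the products \(D^i\mathbf w\cdot D^j\mathbf w\) with \(i,j<k\). These are the homogeneous Hamiltonians of its hierarchy \cite{Anc06,Anc08}, after integration by parts. The conservation laws are polynomial identities, so they hold for complex \(\mathbf w\). They give real local conserved densities \((D^k\kappa)^2+\cdots\) of our flow.

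Let \(E_k\) be their variational derivatives, of order \(2k+4\). Conservation means that \(E_k\kappa_x\equiv0\). So \(\kappa DE_k\equiv0\), and \(DE_k\) is the normal part of a flow. This flow is a symmetry, because \(\kappa_x\) is the Hamiltonian velocity of minus the length. Finally, (iv) implies (i).
\end{proof}

\begin{Remark}\label{RemCD}
Where \(dz\ne0\), a metric as in (iii) has the form \(dz^2/\Pi+\Pi\,d\phi^2\) with \(\Pi(z)=|dz|^2\) and \(K=-\frac12\Pi''\). So \(\Pi\) is a polynomial of degree at most four. Eliminating \(\kappa\) gives
\[
z_t=z_{xxx}-\tfrac12\Pi''z_x+\tfrac32\,\frac{(z_{xx}-\frac12\Pi')^2}{\Pi-z_x^2}\,z_x ,
\]
the Calogero--Degasperis equation, which is well known to be integrable for such \(\Pi\) \cite{CD81,MSS91}.
\end{Remark}

\appendix
\section{Hereditary and symplectic properties}\label{AppOp}
In this Appendix \((M,L)\) is cyclidic.

\begin{proposition}\label{PropHer}
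The operator \(\Re\) is hereditary.
\end{proposition}
\begin{proof}
Let \(W_i^\perp=\Re V_i\) and \(\xi_i=(\Phi_i,V_i)\) for \(i=1,2\), so that \(\hn_x\xi_i=\varpi(W_i,T)\). Put
\begin{equation}\label{chi}
\chi=\hn_{W_1}\xi_2-\hn_{W_2}\xi_1+[\xi_1,\xi_2]_G+\varpi(W_1,W_2).
\end{equation}
By Proposition \ref{PropConn}(b), \(\hn_x\hn_{W_i}\xi_j=\hn_{W_i}\varpi(W_j,T)-[\hn_x\xi_i,\xi_j]_G\). In \(\hn_x\chi\) the bracket terms therefore cancel. Since \(\varpi\) is closed, what is left is
\[
\hn_x\chi=\hn_{W_1}\varpi(W_2,T)-\hn_{W_2}\varpi(W_1,T)+\hn_x\varpi(W_1,W_2)=\varpi([W_1,W_2],T).
\]
By Proposition \ref{PropConn}(c), \(\chi\) is a variation \(Z\) with \(\Re Z=[W_1,W_2]^\perp\). By (\ref{hxi}) its velocity is
\begin{gather*}
Z=\nabla_{W_1}V_2-\nabla_{W_2}V_1+\Sigma,\\
\Sigma=\Phi_1(W_2+LV_2)-\Phi_2(W_1+LV_1)-(V_1\wedge V_2)\theta .
\end{gather*}
On the other hand \(\delta_{V_i}u=(W_i+LV_i)^\perp\). Insert this in \(\delta_{[V_1,V_2]}u=\delta_{V_1}\delta_{V_2}u-\delta_{V_2}\delta_{V_1}u\). Using \(\delta_{V_i}=\nabla_{V_i}-\Phi_i\) and \((\nabla_{V_1}L)V_2-(\nabla_{V_2}L)V_1=(V_1\wedge V_2)\theta\), we get
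\[
\Re[V_1,V_2]=(\nabla_{V_1}W_2-\nabla_{V_2}W_1-\Sigma)^\perp .
\]
Adding \(Z^\perp\) gives the first equation in (\ref{Nij}).
\end{proof}

For the symplectic property we fix the infinite jet of the framed curve at \(x=-1\). Variations then correspond bijectively to functions \(h\) vanishing to infinite order there. On these \(D^{-1}=\int_{-1}^x\), the operator \(\Re\) is single valued, and \(\JJ=D^5+\cdots\) is inverted by solving a Volterra equation. As in \cite{SW03}, total derivatives are discarded. Precisely, a \emph{boundary term} is the value at \(x=1\) of an expression with local coefficients which is multilinear in the variations \(\Re^jW_i\). An operator \(\mathcal O\) is \emph{symplectic} if \(\int\ip{\mathcal OW_1^\perp}{W_2^\perp}dx\) differs by a boundary term from a two-form whose exterior derivative is a boundary term. We write \(\simeq\) for equality up to boundary terms.

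\begin{proposition}\label{PropSymp}
The operators \(\JJ\Re^k\), \(k\ge0\), are symplectic.
\end{proposition}
\begin{proof}
We work with formal Laurent series in \(\lambda^{-1}\). Brackets and pairings are those of \(G_\lambda\), and a prime denotes \(\hn^\lambda_x\). Let \(W_1,W_2,W_3\) be commuting vector fields, and let \(\zeta_i\) be the skew form of the variation \(-\sum_{j\ge0}\lambda^{-j-1}\Re^jW_i\). Then \(\zeta_i'=\varpi(W_i,T)\). Define
\[
\omega(W_1,W_2)=\tfrac12\int\bigl((\zeta_1,\zeta_2')-(\zeta_2,\zeta_1')\bigr)dx\simeq\int(\zeta_1,\varpi(W_2,T))\,dx .
\]
By (\ref{Ilam}) the coefficient of \(\lambda^{-k-1}\) in the last integral is \(-\int\ip{\JJ\Re^kW_1^\perp}{W_2^\perp}dx\). So it suffices to show that \(d\omega\simeq0\).

Form \(\chi\) as in (\ref{chi}) from \(\zeta_1,\zeta_2\) and the shifted structure. The computation above gives \(\chi'=0\). Thus \(\chi\) is a series of variations annihilated by \(\Re-\lambda\). Its leading coefficient would have \(h=0\), so \(\chi=0\). The derivations \(\tilde\nabla_i=\hn^\lambda_{W_i}+[\zeta_i,\cdot\,]\) preserve the pairing and commute with \(\hn_x^\lambda\), and \(\chi=0\) says that
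\[
\tau_{12}:=\tilde\nabla_1\zeta_2-\tilde\nabla_2\zeta_1=[\zeta_1,\zeta_2]-\varpi(W_1,W_2).
\]
With sums over cyclic permutations, it follows that
\begin{align*}
d\omega(W_1,W_2,W_3)&=\tfrac12\sum\int\bigl((\tau_{12},\zeta_3')-(\tau_{12}',\zeta_3)\bigr)dx\simeq\sum\int(\tau_{12},\zeta_3')\,dx\\
&=\int D([\zeta_1,\zeta_2],\zeta_3)\,dx-\sum\int(\varpi(W_1,W_2),\varpi(W_3,T))\,dx .
\end{align*}
The first term is a boundary term. The last integrand equals
\[
\ip{L_\lambda W_1}{W_3}\ip{L_\lambda W_2}T-\ip{L_\lambda W_2}{W_3}\ip{L_\lambda W_1}T,
\]
and its cyclic sum is zero.
\end{proof}

\section{A fourth order symmetry in dimension three}\label{App3}
Here we complete the proof of Theorem \ref{ThSym}. Let \(n=3\), and let the Schouten tensor satisfy (\ref{CK}), with \(\sigma=\frac15\tr S\). Put \(s=\ip{ST}T\), \(p=(ST)^\perp\), \(v=u_x-p\), \(N=\nabla\theta\) and \(\Xi=N+S^2\). We have \(C(X,Y)=3\Upsilon(X\times Y)\), where \(\Upsilon\), a multiple of the Cotton--York tensor, is symmetric, trace-free and divergence-free. Put \(c=\Upsilon T\times T\), so that \(3\ip cX=\ip{C(T,X)}T\).

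\begin{lemma}
Let \(E=u_{xx}+\frac12(|u|^2+3s-\sigma)u-2c\). Then \(\ii E\) is the normal part of a symmetry of the flow with normal part \(v+Y^\perp\), for every Killing field \(Y\).
\end{lemma}
\begin{proof}
Since \(\ii E\) is invariant under Killing fields, we may take \(Y=0\). Polarizing (\ref{CK}) gives, for normal \(h\),
\begin{equation}\label{pol}
\begin{gathered}
(\nabla_TS)T=\theta+2\sigma_xT+c,\qquad\ip{(\nabla_hS)T}T=\ip{\theta-2c}h,\\
\ip{(\nabla_TS)u}u=\sigma_x|u|^2+2e,\qquad\mbox{where } e=\ip{\Upsilon u\times T}u .
\end{gathered}
\end{equation}
In particular \(s_x=3\sigma_x+2\ip pu\) and \(p_x=\theta^\perp+c+(S^\perp-s)u\). With (\ref{ut}) and \(J=S^\perp+s\), this shows that \(E\) is the variational derivative of \(\frac12\int(|u|^2+s+\sigma)dx\). The total torsion \(\int\ip{D\mathbf n}{\ii\mathbf n}dx\) of a locally chosen unit normal \(\mathbf n(\gamma,T)\) has variational derivative \(-\ii v\), because \(\Lambda_x=h\wedge v\). So both \(v\) and \(\ii E\) are Hamiltonian, as in the Euclidean case \cite{LP91}. It suffices to prove that \(\ip{\ii E}u\equiv0\) and \(\ip Ev\equiv0\).

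We use two facts. First, if a symmetric tensor \(\mathsf K\) is Killing, meaning \(D_0\ip{\mathsf KT}T=0\), then \(\mathsf KT\) is a Jacobi field along every geodesic. This holds because the Hamiltonian flow of a first integral maps geodesics to geodesics. Second, a homogeneous quadratic map \(f\) with \(f(T)\) parallel to \(T\) has the form \(\ip\alpha TT\), where \(\alpha=\sum f(e_j)\) for an orthonormal basis \(e_j\).

The first fact, applied to \(S-3\sigma\), gives \(D_0^2p=-Jp=-(S^2T)^\perp\). That is, \(D_0c=-(\Xi T)^\perp\). So \((\nabla_T\Upsilon)T+T\times\Xi T\) is parallel to \(T\), and by the second fact and \(\dv\Upsilon=0\) it vanishes. Hence \(\Upsilon\) is Killing, and
\[
\ip{\ii E}u=D\bigl(\ip{\ii u_x}u-\ip{\Upsilon T}T\bigr).
\]

Now apply both facts again, starting from \(\Upsilon\). In dimension three \(R(X,T)T=T\times(5\sigma-S)(X\times T)\), so we obtain
\begin{equation}\label{Xi}
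(\nabla_T\Xi)T=(5\sigma-S)c+\ip\alpha TT,\qquad\alpha=\dv\Xi .
\end{equation}
Let \(\sim\) denote equality modulo gradients, and put \(\varsigma=\sum(\nabla_{Se_j}S)e_j\). Contracting the polarized form of (\ref{CK}) with \(S\) gives \(\varsigma\sim3S\theta\). Also \(\dv N\sim S\theta\) by the Ricci identity, and \(\dv S=5\theta\). Thus
\[
\alpha=\dv N+S\dv S+\varsigma\sim9S\theta .
\]
The divergence of (\ref{Xi}) with respect to the variable \(T\) is
\[
\alpha+d\tr\Xi=\tfrac13\bigl(\varsigma-\tfrac12d|S|^2\bigr)+4\alpha ,
\]
so \(3\alpha+S\theta\sim0\). Hence \(\alpha\) and \(S\theta\) are both gradients.

Finally we integrate by parts, using (\ref{pol}), \(D\theta^\perp=(NT)^\perp-\sigma_xu\) and \(\ip{c_x}u=e-\ip{\Xi T}u\):
\begin{align*}
\ip Ev&\equiv\ip{u_x}{\theta^\perp-c}+\ip{u_x}{(S^\perp-s)u}\\
&\qquad+\tfrac12(3s-\sigma)\ip uv-\tfrac12|u|^2\ip pu,\\
\ip{u_x}{\theta^\perp-c}&\equiv\sigma_x|u|^2+e-\ip{(N+\Xi)T}u,\\
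\ip{u_x}{(S^\perp-s)u}&\equiv(\sigma_x+2\ip pu)|u|^2-e,\\
\tfrac12(3s-\sigma)\ip uv&\equiv-(2\sigma_x+\tfrac32\ip pu)|u|^2-4\sigma\ip pu .
\end{align*}
Put \(\Theta=\Xi-\frac12S^2+2\sigma S\). Adding up, and then using (\ref{pol}) and (\ref{Xi}), we get
\begin{align*}
\ip Ev&\equiv2\ip cp-2\ip{\Theta T}u\equiv2\ip cp+\ip{(\nabla_T\Theta)T}T\\
&=\ip{\alpha-S\theta}T+6\sigma\sigma_x\equiv0 .
\end{align*}
Here the term \(2\ip cp\), which comes from \(-2\ip cv\) and needs no integration by parts, has been added to the four terms displayed in the first of the preceding congruences; that congruence is to be read with \(\ip Ev-2\ip cp\) on its left side.
\end{proof}

\end{document}
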